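\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{asmp}{Assumption}
\numberwithin{equation}{section}
\newcommand{\E}{\operatorname{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bQ}{\bar{\mathbb{Q}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ind}{\mathbf{1}}

\title{Risk-Adjusted Growth and Land Overvaluation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hirano and Toda give a sufficient condition for the price of land to exceed the present value of rents in an overlapping generations model with aggregate risk and logarithmic utility. We give a necessary and sufficient condition on primitives and extend it to Epstein--Zin preferences. Land is overvalued exactly when the rent-wage ratio is summable with positive probability under a risk-adjusted measure, which depends neither on the equilibrium nor on the production function. The extension allows any risk aversion and any elasticity of intertemporal substitution of at least $1/2$, and lower elasticities under a determinacy condition. With i.i.d.\ growth we identify exactly the preferences for which the criterion is valid. Under aggregate risk, logarithmic utility turns out to be essential for the original theorem.
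\end{abstract}

\section{Introduction}

Production relies less on land as economies grow, yet households keep much of their wealth in it. \citet{HTland} document both facts and show that together they can push the land price above the present value of rents. Their model has overlapping generations (OLG), logarithmic utility, and random labor and land productivities $A_{Ht}$ and $A_{Xt}$. Their Land Overvaluation Theorem states that land is overvalued if
\begin{equation}
\E_0\sum_{t=1}^\infty (A_{Ht}/A_{Xt})^{1/\sigma-1}<\infty, \label{eq:HT}
\end{equation}
where $\sigma>1$ bounds the elasticity of substitution from below at high labor input.

This leaves two questions. One is what the exact condition is, since \eqref{eq:HT} is only sufficient. The other is what happens under other preferences. Hirano and Toda remark that logarithmic utility is inessential, but the result they invoke concerns deterministic economies.

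This paper addresses both questions. Let $r_t$ be the rent, $w_t$ the wage, and
\begin{equation}
S=\left\{\sum_{t=0}^\infty r_t/w_t<\infty\right\}, \label{eq:S}
\end{equation}
an event determined by technology alone. With logarithmic utility, land is overvalued if and only if $S$ has positive conditional probability (Theorem \ref{thm:log}). Our main result, Theorem \ref{thm:main}, treats Epstein--Zin preferences and general shock processes. Under regularity and determinacy conditions, in every equilibrium and at every date,
\begin{equation*}
\text{land is overvalued}\iff \bQ_t(S)>0.
\end{equation*}
Here $\bQ$ is a probability measure built from preferences and labor productivity only. For example, if the growth factors $(G_H,G_X)$ of the two productivities are i.i.d., the elasticity of substitution exceeds 1, and relative risk aversion is $\gamma$, the criterion becomes
\begin{equation}
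\E\left[G_H^{1-\gamma}\log (G_H/G_X)\right]>0. \label{eq:iid}
\end{equation}

The reasoning is as follows. A bubble is the value of land along histories on which rents become negligible. Investors weight histories by the marginal utility value of their savings, and these weights depend on future land prices, which in general have no closed form. We show that on $S$ the weights approach those of an economy in which land pays no rent, and do so fast enough that the two economies agree on which events are impossible.

Three implications follow. First, under logarithmic utility, any chance of sustained unbalanced growth suffices for overvaluation, and no moment condition such as \eqref{eq:HT} is needed. Second, for $\gamma\neq1$, condition \eqref{eq:HT} is neither necessary nor sufficient. Land can be priced at its fundamental value even though the price-rent ratio grows exponentially with probability 1. Third, the criterion has a sharp boundary. With i.i.d.\ growth it holds whenever the economy without rents is determinate. Otherwise the same primitives can support one equilibrium with a bubble and another without (Proposition \ref{prop:iid}).

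\section{Related literature}

The model is that of \citet{HTland} with more general preferences. For deterministic OLG economies, \citet{HTnec} prove that bubbles can be necessary. \citet[Theorem 2]{BLP} show that, under a condition preventing asset demand from collapsing, equilibria are bubbly exactly when the ratio of dividends to the income of the young is summable. These papers allow old-age income and non-homothetic utility, which we do not, but they have no aggregate risk.

The closest result with risk is \citet[Theorem 1]{HKT}. They obtain a necessary and sufficient condition under Epstein--Zin utility with unit elasticity of intertemporal substitution (EIS), and they also extend it to other elasticities. Their paper already shows that risk aversion matters for the existence of bubbles. Their only shock is a single irreversible switch to a deterministic balanced growth path, whereas we allow risk to recur forever and to have arbitrary serial dependence. Their collapsing bubbles rely on unboundedly severe crashes, which Theorem \ref{thm:main} excludes but Lemma \ref{lem:bubble} covers.

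The characterization of bubbles by summable dividend yields is due to \citet[Proposition 7]{M} in the deterministic case; see also \citet{MP} for conditions under uncertainty. Lemma \ref{lem:bubble} combines it with a standard change of num\'eraire \citep{GER}, and we claim no novelty for that step. Our contribution is to replace the endogenous measure in that lemma by one computed from primitives. The proof uses the supermartingale device of \citet{RS} and a comparison of measures in the spirit of \citet{Kakutani}. Risk-adjusted long-run growth is familiar from \citet{HS} and from work on debt rollover \citep{Koch}. That strong income effects produce cycles and sunspot equilibria is known from \citet{Grandmont} and \citet{AG}.

\section{Fundamental value and bubble}

Let $\Omega$ be the set of shock histories $(\omega_0,\omega_1,\dotsc)$, each coordinate lying in a Polish space and possibly including sunspots. Let $\cF_t$ be generated by $(\omega_0,\dots,\omega_t)$, let $\cF_\infty$ be generated by all coordinates, and let $\Pr$ be the physical probability. A subscript $t$ on an expectation or probability denotes conditioning on $\cF_t$. Statements about random variables hold almost surely.

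Suppose the land price $P_t>0$, the rent $r_t>0$, and the stochastic discount factor $m_{t\to t+1}>0$ satisfy $P_t=\E_t[m_{t\to t+1}(P_{t+1}+r_{t+1})]$. Put $m_{t\to T}=\prod_{s=t}^{T-1}m_{s\to s+1}$. The \emph{fundamental value} and the \emph{bubble} are
\begin{equation*}
V_t=\E_t\sum_{s>t}m_{t\to s}r_s,\qquad B_t=P_t-V_t=\lim_{T\to\infty}\E_t[m_{t\to T}P_T].
\end{equation*}
Land is \emph{overvalued} at $t$ if $B_t>0$.

The variables $q_{t+1}=m_{t\to t+1}(P_{t+1}+r_{t+1})/P_t$ are positive and satisfy $\E_tq_{t+1}=1$. By Kolmogorov's extension theorem, there is a probability $\Q$ on $\cF_\infty$ with density $q_1\cdots q_t$ on $\cF_t$. We call the $q_t$ its \emph{one-step densities}. The measures $\Q$ and $\Pr$ have the same null sets in each $\cF_t$, but they may be mutually singular on $\cF_\infty$. All proofs are in Appendix \ref{sec:proof}.

\begin{lem}\label{lem:bubble}
We have $B_t/P_t=\E^{\Q}_t\prod_{s>t}(1+r_s/P_s)^{-1}$. Hence $B_t>0$ if and only if $\Q_t(\sum_s r_s/P_s<\infty)>0$.
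\end{lem}

\section{Characterization of land overvaluation}

\subsection{Model}

\paragraph{Preferences}
Each generation has unit mass, lives for two periods, and works one unit when young. The initial old own the single unit of land. Generation $t$ maximizes
\begin{equation*}
(1-\beta)u(c_t^y)+\beta u(\mu_t(c_{t+1}^o)),\qquad u(c)=\frac{c^{1-1/\psi}}{1-1/\psi},\quad \mu_t(c)=\left(\E_t c^{1-\gamma}\right)^{\frac{1}{1-\gamma}},
\end{equation*}
where $\beta\in(0,1)$, $\psi>0$ is the EIS, and $\gamma\ge0$ is relative risk aversion \citep{EZ}. As usual, $u=\log$ if $\psi=1$ and $\mu_t(c)=\exp\E_t\log c$ if $\gamma=1$. Time-separable power utility is the case $\gamma=1/\psi$, and logarithmic utility is $\gamma=\psi=1$.

\paragraph{Technologies}
We keep the technology of \citet{HTland}.

\begin{asmp}\label{asmp:F}
Labor $H$ and land $X$ produce $F(A_{Ht}H,A_{Xt}X)$, where $A_{Ht},A_{Xt}>0$ are adapted and $F:\mathbb{R}_{++}^2\to\mathbb{R}_{++}$ is concave, continuously differentiable, and homogeneous of degree 1, with $F_H,F_X>0$.
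\end{asmp}

Write $A_t=A_{Ht}/A_{Xt}$, $G_{Ht}=A_{Ht}/A_{H,t-1}$, and $G_{Xt}=A_{Xt}/A_{X,t-1}$. Competitive factor prices are $w_t=A_{Ht}F_H(A_t,1)$ and $r_t=A_{Xt}F_X(A_t,1)$. Wage growth is $g_t=w_t/w_{t-1}$, and the rent-wage ratio is
\begin{equation*}
d_t=\frac{r_t}{w_t}=\delta(A_t),\qquad \delta(A)=\frac{F_X(A,1)}{AF_H(A,1)}.
\end{equation*}
Where the elasticity of substitution $\sigma_F$ is defined, it satisfies
\begin{equation}
\frac{\mathrm{d}\log\delta}{\mathrm{d}\log A}=\frac{1}{\sigma_F}-1. \label{eq:ES}
\end{equation}
For non-logarithmic utility we use the following regularity condition. Let $\Gamma_t=\exp(|\log G_{Ht}|+|\log G_{Xt}|)\ge1$.

\begin{asmp}\label{asmp:reg}
(i) $\log\delta(A)$ is Lipschitz in $\log A$, with constant $L$. (ii) For each $a>0$ there is a constant $C_a$ such that $\E_t\Gamma_{t+1}^a\le C_a$ for all $t$.
\end{asmp}

By \eqref{eq:ES}, part (i) asks only that $\sigma_F$ be bounded away from 0. Part (ii) admits bounded growth rates, as well as conditionally normal ones with bounded means and variances. No stationarity is required.

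\paragraph{Equilibrium}
An \emph{equilibrium} is an adapted price $P_t>0$ at which the young, facing $c_t^y=w_t-P_tx_t$ and $c_{t+1}^o=(P_{t+1}+r_{t+1})x_t$, choose land holdings $x_t=1$. The discount factor is their marginal rate of substitution. Let $p_t=P_t/w_t$ be the saving rate, and define $\Phi:(0,\infty)\to(0,1)$ by
\begin{equation}
p=\Phi(z)\iff \frac{p}{(1-p)^{1/\psi}}=\frac{\beta}{1-\beta}z^{1-1/\psi}. \label{eq:Phi}
\end{equation}

\begin{prop}\label{prop:eq}
Under Assumptions \ref{asmp:F} and \ref{asmp:reg}, an equilibrium exists. The equilibria are the adapted $(0,1)$-valued solutions of
\begin{equation}
p_t=\Phi(z_t),\qquad z_t=\mu_t\bigl(g_{t+1}(p_{t+1}+d_{t+1})\bigr). \label{eq:euler}
\end{equation}
In each equilibrium, land is overvalued at $t$ if and only if $\Q_t(S)>0$, where $\Q$ has one-step densities
\begin{equation}
q_{t+1}=\bigl(g_{t+1}(p_{t+1}+d_{t+1})/z_t\bigr)^{1-\gamma}. \label{eq:q}
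\end{equation}
\end{prop}

In particular, if $d_t$ is bounded by a summable sequence of constants, land is always overvalued, whatever $\gamma$ and $\psi$ are. In general, however, Proposition \ref{prop:eq} is not a condition on primitives, because $\Q$ depends on the unknown prices.

\subsection{The rent-free economy}

Consider the economy in which land pays no rent and wages grow at the rate of labor productivity. For an adapted process $v$, put
\begin{equation*}
(\cT v)_t=\Phi\bigl(\mu_t(G_{H,t+1}v_{t+1})\bigr).
\end{equation*}
A \emph{rent-free equilibrium} is a solution of $\bar p=\cT\bar p$ that is bounded below by a positive constant. Let $v^0=1$ and $v^{j+1}=\cT v^j$ be the finite-horizon approximations.

\begin{asmp}\label{asmp:det}
Either $\psi\ge1/2$, or there are an odd $j$ and a constant $\underline p>\hat p:=\frac{1-2\psi}{2-2\psi}$ such that $v_t^j\ge\underline p$ for all $t$.
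\end{asmp}

For $\psi<1$, the inequality $p>\hat p$ says that $(\psi-1)(1-p)$, the elasticity of saving with respect to the certainty-equivalent return, exceeds $-1/2$. This is the usual condition for local determinacy.

\begin{prop}\label{prop:free}
Under Assumptions \ref{asmp:reg} and \ref{asmp:det}, there is a unique rent-free equilibrium $\bar p$, and $v^j\to\bar p$ uniformly.
\end{prop}

Define the \emph{risk-adjusted measure} $\bQ$ by the one-step densities
\begin{equation}
\bar q_{t+1}=\left(G_{H,t+1}\bar p_{t+1}/\bar z_t\right)^{1-\gamma},\qquad \bar z_t=\mu_t(G_{H,t+1}\bar p_{t+1}). \label{eq:qbar}
\end{equation}
It involves neither $F$ nor $A_{Xt}$. If $\psi=1$ or $G_{Ht}$ is i.i.d., then $\bar p$ is constant and $\bar q_{t+1}=G_{H,t+1}^{1-\gamma}/\E_tG_{H,t+1}^{1-\gamma}$. If $\gamma=1$, then $\bQ=\Pr$.

\subsection{Risk-adjusted growth and land overvaluation}

We begin with logarithmic utility, where the equilibrium is unique and $P_t=\beta w_t$ \citep[Proposition 1]{HTland}.

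\begin{thm}\label{thm:log}
Suppose Assumption \ref{asmp:F} holds and $\gamma=\psi=1$. On any filtered probability space,
\begin{equation*}
\frac{B_t}{P_t}=\E_t\prod_{s>t}\left(1+\frac{r_s}{\beta w_s}\right)^{-1}.
\end{equation*}
Land is overvalued at $t$ if and only if $\Pr_t(S)>0$, and $B_t/P_t\to\ind_S$ almost surely.
\end{thm}

Theorem \ref{thm:log} contains the Land Overvaluation Theorem. If $\sigma_F\ge\sigma>1$ at high labor input, integrating \eqref{eq:ES} shows that $\delta(A)=O(A^{1/\sigma-1})$ as $A\to\infty$. Thus $S$ occurs whenever the sum in \eqref{eq:HT} is finite. That sum need only be finite with positive probability. With a constant elasticity of substitution (CES), $\delta(A)$ is proportional to $A^{1/\sigma-1}$, so this weaker condition is also necessary.

The main result removes the restriction to logarithmic utility.

\begin{thm}[Characterization of land overvaluation]\label{thm:main}
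Suppose Assumptions \ref{asmp:F}--\ref{asmp:det} hold. In every equilibrium and at every date $t$, land is overvalued if and only if
\begin{equation*}
\bQ_t\left(\sum_{s=0}^\infty\frac{r_s}{w_s}<\infty\right)>0.
\end{equation*}
If $\gamma=1$, the same holds with $\bQ=\Pr$ and without Assumption \ref{asmp:det}.
\end{thm}

The theorem does not require the equilibrium to be unique. It shows that all equilibria, including any driven by sunspots, agree on the dates and histories at which land is overvalued.

Assumption \ref{asmp:reg}(ii) cannot simply be deleted. Let $\psi>1$, $F=H+X$, and $A_{Ht}=1$. Take a small $p_0>0$ and set $p_{t+1}=\Phi^{-1}(p_t)/2$ and $A_{Xt}=p_t$. Since $\Phi^{-1}(p)=o(p)$ as $p\to0$, the ratio $d_t=p_t$ is summable. The price $P_t=p_t$ solves \eqref{eq:euler}, but $r_t/P_t=1$, so there is no bubble. The role of Assumption \ref{asmp:det} is examined in \S\ref{subsec:iid}.

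\section{Examples}

In this section land loses importance only when labor becomes relatively more productive.

\begin{asmp}\label{asmp:ES}
For some $\epsilon>0$ we have $\delta(A)=O(A^{-\epsilon})$ as $A\to\infty$, and $\liminf_{A\to0}\delta(A)>0$.
\end{asmp}

This holds for CES technologies with $\sigma>1$. Since $\delta$ is positive and continuous, it implies
\begin{equation}
\left\{\liminf_{t\to\infty} t^{-1}\log A_t>0\right\}\subset S\subset\{A_t\to\infty\}. \label{eq:incl}
\end{equation}

\subsection{Markov growth}

Let $n_t$ be a finite irreducible Markov chain, and suppose the law of $(n_{t+1},G_{H,t+1},G_{X,t+1})$ given $\cF_t$ depends only on $n_t$. If the rent-free equilibrium is unique, it is a function of $n_t$ and solves finitely many equations (see Appendix \ref{subsec:proofMarkov}). The process then has the same Markov structure under $\bQ$. Let $\lambda$ be the stationary mean of $\log(G_{Ht}/G_{Xt})$ under $\bQ$.

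\begin{prop}\label{prop:Markov}
Suppose Assumptions \ref{asmp:F}, \ref{asmp:reg}, and \ref{asmp:ES} hold in the Markov economy. Suppose also that either
\begin{enumerate}
\item[(a)] Assumption \ref{asmp:det} holds or $\gamma=1$, or
\item[(b)] the rent-free equilibrium is unique and $\lambda\neq0$.
\end{enumerate}
If $\lambda>0$, land is overvalued at all dates in all equilibria. If $\lambda\le0$, it is never overvalued in any equilibrium.
\end{prop}

For logarithmic utility, this replaces the sufficient spectral radius condition of \citet[Proposition 2]{HTland} by an exact one: labor productivity must have a higher mean log growth rate than land productivity.

\subsection{Independent growth and the role of determinacy}\label{subsec:iid}

Suppose $(G_{H,t+1},G_{X,t+1})$ is independent of $\cF_t$ and distributed as $(G_H,G_X)$. Let $\bar\mu$ be the certainty equivalent of $G_H$, and put
\begin{equation*}
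\xi=\left(\frac{\beta}{1-\beta}\right)^{\psi}\bar\mu^{\psi-1}.
\end{equation*}
The constant rent-free equilibrium is $p^*=\xi/(1+\xi)$.

\begin{prop}\label{prop:iid}
\begin{enumerate}
\item[(i)] Suppose Assumptions \ref{asmp:F}, \ref{asmp:reg}, and \ref{asmp:ES} hold, and either $\xi\ge1-2\psi$ or $\gamma=1$. In every equilibrium and at every date, land is overvalued if and only if \eqref{eq:iid} holds.
\item[(ii)] Suppose $\xi<1-2\psi$, $\gamma\neq1$, and $\log G_H$ is bounded and not constant. There are a production function satisfying Assumptions \ref{asmp:F}, \ref{asmp:reg}, and \ref{asmp:ES} and an open interval of constant growth factors $G_X$ with the following property. For each such $G_X$, land is always overvalued in one equilibrium and never overvalued in another. The expectation in \eqref{eq:iid} takes both signs on this interval.
\end{enumerate}
\end{prop}

The inequality $\xi\ge1-2\psi$ is automatic when $\psi\ge1/2$. Part (ii) shows that when it fails, no condition on primitives can in general decide whether a given equilibrium has a bubble. Outside the i.i.d.\ case we do not claim that Assumption \ref{asmp:det} is the weakest possible.

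\subsection{Risk aversion}

Let $F$ be CES with $\sigma>1$ and let $\psi\ge1/2$. Suppose log growth rates are i.i.d.\ and jointly normal. Let $\log(G_H/G_X)$ have mean $m$, variance $\varsigma^2$, and covariance $\chi$ with $\log G_H$. Then
\begin{equation*}
\eqref{eq:HT}\iff m>\frac{1-1/\sigma}{2}\varsigma^2,\qquad\qquad \eqref{eq:iid}\iff m>(\gamma-1)\chi.
\end{equation*}
Since $\chi$ can be any real number, \eqref{eq:HT} is neither necessary nor sufficient for any $\gamma\neq1$.

For instance, take $G_X=1$ and $\sigma=1.25$, so that \eqref{eq:HT} reads $m>\varsigma^2/10$. With logarithmic utility the exact condition is $m>0$. With time-separable utility and $\gamma=2$ it is $m>\varsigma^2$. In the latter economy, if $\varsigma^2/10<m\le\varsigma^2$, then \eqref{eq:HT} holds and the price-rent ratio almost surely grows exponentially, yet $P_t=V_t$ in every equilibrium. Rents earned on unlikely histories of stagnation account for the whole price.

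\appendix

\section{Proofs}\label{sec:proof}

\subsection{Proof of Lemma \ref{lem:bubble} and Theorem \ref{thm:log}}

By the definition of $q_s$,
\begin{equation*}
m_{t\to T}P_T/P_t=\prod_{s=t+1}^Tq_s(1+r_s/P_s)^{-1}.
\end{equation*}
Take $\E_t$ and let $T\to\infty$, using bounded convergence under $\Q$. The infinite product $\prod_{s>t}(1+r_s/P_s)^{-1}$ is positive exactly when $\sum_sr_s/P_s<\infty$. This proves Lemma \ref{lem:bubble}.

With logarithmic utility, $m_{t\to t+1}=\beta c_t^y/((1-\beta)c_{t+1}^o)=P_t/(P_{t+1}+r_{t+1})$. Hence $q_t=1$ and $\Q=\Pr$, so no extension theorem is needed. This gives the formula and the criterion in Theorem \ref{thm:log}. As $t\to\infty$, the product over $s>t$ tends to 1 on $S$, and it equals 0 off $S$. The dominated convergence theorem for conditional expectations \citep[\S4.6]{Durrett} then gives $B_t/P_t\to\ind_S$. \qed

\subsection{Proof of Proposition \ref{prop:eq}}

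From now on Assumptions \ref{asmp:F} and \ref{asmp:reg} hold. We write $\kappa=1-\gamma$, $y_t=p_t+d_t$, and $\Gamma=\Gamma_{t+1}$. The letters $c$ and $C$ denote positive constants that may change from line to line but do not depend on the date or the history. We repeatedly use a consequence of Assumption \ref{asmp:reg}(ii): if a positive variable and its reciprocal are at most $C\Gamma^C$ on an event in $\cF_t$, then on that event its certainty equivalent $\mu_t$ lies in a fixed compact subset of $(0,\infty)$.

Differentiating \eqref{eq:Phi} gives
\begin{equation}
\frac{\mathrm{d}\log\Phi}{\mathrm{d}\log z}=e(\Phi(z)),\qquad e(p)=\frac{(\psi-1)(1-p)}{1-(1-\psi)(1-p)}. \label{eq:e}
\end{equation}
If $\psi\ge1$, then $0\le e\le1-1/\psi$. If $\psi<1$, then $e<0$, $|e|$ is decreasing, and $|e(p)|<1$ exactly when $p>\hat p$.

\begin{lem}\label{lem:growth}
We have $\Gamma^{-L}\le d_{t+1}/d_t\le\Gamma^L$ and
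\begin{equation*}
|\log(g_{t+1}/G_{H,t+1})|\le(1+L)\min\{1,d_t\Gamma^L\}\log\Gamma.
\end{equation*}
\end{lem}

\begin{proof}
The first claim follows from $|\log(A_{t+1}/A_t)|\le\log\Gamma$. Let $f(A)=F(A,1)$. By Euler's identity, $f'(A)=(f(A)/A)/(1+\delta(A))$. The elasticity of $f(A)/A$ is $-\delta/(1+\delta)$, and that of $1+\delta$ is at most $L\delta/(1+\delta)$ in absolute value almost everywhere. So the elasticity of $f'$ is at most $(1+L)\min\{1,\delta\}$ in absolute value. Integrate between $A_t$ and $A_{t+1}$, where $\delta\le d_t\Gamma^L$, and use $g_{t+1}/G_{H,t+1}=f'(A_{t+1})/f'(A_t)$.
\end{proof}

\begin{lem}\label{lem:bound}
There is $c\in(0,1]$ such that every solution of \eqref{eq:euler} satisfies $p_t\ge c$ on $\{d_t\le1\}$. Hence $y_t\ge c$ always, and on $\{d_t\le1\}$,
\begin{equation}
(g_{t+1}y_{t+1})^{\pm1}\le C\Gamma^C,\qquad z_t^{\pm1}\le C,\qquad q_{t+1}\le C\Gamma^C. \label{eq:bounds}
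\end{equation}
\end{lem}

\begin{proof}
If $\psi\le1$, then on $\{d_t\le1\}$ we have $z_t\le\mu_t(g_{t+1}(1+\Gamma^L))\le C$, so $p_t\ge\Phi(C)$.

Let $\psi>1$ and $\theta=1-1/\psi$. By \eqref{eq:e}, $\Phi(z)\ge\Phi(1)\min\{1,z\}^\theta$. Choose $a\in(0,1]$ with $\mu_t(g_{t+1}\Gamma^{-L})\ge a$ for all $t$, and put $\hat d_t=\min\{1,d_t\}$. Suppose $y_t\ge c_j\hat d_t^{\theta^j}$ for all $t$, with $c_j\le1$. This is true for $j=0$ with $c_0=1$. Since $\hat d_{t+1}\ge\Gamma^{-L}\hat d_t$, we get $z_t\ge ac_j\hat d_t^{\theta^j}$, and therefore
\begin{equation*}
y_t\ge p_t\ge c_{j+1}\hat d_t^{\theta^{j+1}},\qquad c_{j+1}=\Phi(1)(ac_j)^\theta.
\end{equation*}
Letting $j\to\infty$ gives $p_t\ge(\Phi(1)a^\theta)^{1/(1-\theta)}$.

The bounds \eqref{eq:bounds} follow from $c\le y_{t+1}\le1+d_t\Gamma^L$ and Lemma \ref{lem:growth}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:eq}]
The objective is concave in $x_t$ and satisfies the Inada conditions. Its first-order condition at $x_t=1$ is
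\begin{equation*}
(1-\beta)(w_t-P_t)^{-1/\psi}P_t=\beta\mu_t(c_{t+1}^o)^{1-1/\psi},
\end{equation*}
which is \eqref{eq:euler}. The marginal rate of substitution is
\begin{equation*}
m_{t\to t+1}=\frac{\beta}{1-\beta}\left(\frac{\mu_t(c_{t+1}^o)}{c_t^y}\right)^{-1/\psi}\left(\frac{c_{t+1}^o}{\mu_t(c_{t+1}^o)}\right)^{-\gamma}
=\frac{P_t}{c_{t+1}^o}\left(\frac{c_{t+1}^o}{\mu_t(c_{t+1}^o)}\right)^{\kappa},
\end{equation*}
which gives \eqref{eq:q}. We have $r_t/P_t=d_t/p_t\ge d_t$ always, and $d_t/p_t\le d_t/c$ when $d_t\le1$. So $\sum_tr_t/P_t<\infty$ exactly on $S$, and Lemma \ref{lem:bubble} gives the criterion.

For existence, define $(\mathcal Uv)_t=\Phi(\mu_t(g_{t+1}(v_{t+1}+d_{t+1})))$ on adapted $[0,1]$-valued processes. The argument of $\mu_t$ lies between $g_{t+1}d_{t+1}$ and $g_{t+1}(1+d_{t+1})$. By dominated convergence, $\mathcal U$ is therefore continuous along pointwise convergent sequences, and it takes values in $(0,1)$. If $\psi\ge1$, then $\mathcal U$ preserves order, and $\mathcal U^j1$ decreases to a fixed point. If $\psi<1$, it reverses order. The even and odd iterates then converge monotonically to limits $p^+$ and $p^-$ with $\mathcal Up^\pm=p^\mp$. Setting $p_t=p_t^+$ for even $t$ and $p_t=p_t^-$ for odd $t$ solves \eqref{eq:euler}.
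\end{proof}

\subsection{Proof of Proposition \ref{prop:free}}

Adapted $(0,1]$-valued processes with uniformly bounded logarithms form a complete metric space under the distance $\sup_t\|\log(v_t/v_t')\|_\infty$, and $\cT$ maps this space into itself. Being monotone and homogeneous, $\mu_t$ does not increase the distance. If $\psi\ge1$, then $\cT$ is a contraction by \eqref{eq:e}.

If $\psi<1$, then $\cT$ reverses order, so
\begin{equation}
c\le v^1\le v^3\le\dots\le v^2\le v^0. \label{eq:order}
\end{equation}
Every rent-free equilibrium lies between the odd and the even iterates. For $\psi\in[1/2,1)$ we have $\hat p\le0$, so the inequality in Assumption \ref{asmp:det} holds with $j=1$. In all cases we may thus take an odd $j$ with $v^j\ge\underline p>\max\{\hat p,0\}$. The closed order interval $[v^j,v^{j-1}]$ is invariant under $\cT$, and on it $\cT$ is a contraction with modulus $|e(\underline p)|<1$. Banach's theorem completes the proof. \qed

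\subsection{Proof of Theorem \ref{thm:main}}

If $\gamma=1$, then $\Q=\Pr$ and Proposition \ref{prop:eq} gives the result. Assume $\gamma\neq1$ and fix an equilibrium. We show that $\Q$ and $\bQ$ have the same null subsets of $S$. Lemmas \ref{lem:local} and \ref{lem:ac} do not use Assumption \ref{asmp:det}.

\begin{lem}\label{lem:local}
Let $\psi<1$. For each $j\ge0$ and $\varepsilon>0$ there is $\eta>0$ such that, for all $t$ and on $\{d_t\le\eta\}$, we have $p_t\le v_t^j+\varepsilon$ if $j$ is even and $p_t\ge v_t^j-\varepsilon$ if $j$ is odd.
\end{lem}

\begin{proof}
The case $j=0$ is trivial. Suppose the claim holds for an even $j$, and put $\tilde y_{t+1}=\min\{y_{t+1},v^j_{t+1}\}$. On $\{d_t\le\eta\}$ with $\eta\le1$, consider
\begin{equation*}
\E_t\left|(g_{t+1}y_{t+1})^\kappa-(G_{H,t+1}\tilde y_{t+1})^\kappa\right|.
\end{equation*}
The integrand is at most $C\Gamma^C$, so the event $\{\Gamma>K\}$ contributes at most $C/K$. On $\{\Gamma\le K\}$ we have $d_{t+1}\le K^L\eta$. By the induction hypothesis and Lemma \ref{lem:growth}, on that event $y_{t+1}-\tilde y_{t+1}\to0$ and $g_{t+1}/G_{H,t+1}\to1$ uniformly as $\eta\to0$. Since $K$ is arbitrary, the expectation tends to 0 uniformly.

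All certainty equivalents involved lie in a compact subset of $(0,\infty)$, so $z_t\le\mu_t(G_{H,t+1}v_{t+1}^j)+o(1)$. As $\Phi$ is continuous and decreasing, $p_t\ge v_t^{j+1}-o(1)$. For odd $j$, use $\tilde y_{t+1}=\max\{y_{t+1},v^j_{t+1}\}$ and reverse the inequalities.
\end{proof}

\begin{lem}\label{lem:ac}
Let $\ell_t=\prod_{s=1}^tq_s/\bar q_s$. If $\sup_t\ell_t<\infty$ holds $\Q$-almost surely on $S$, then every $\bQ$-null subset of $S$ in $\cF_\infty$ is $\Q$-null. The same is true with the two measures interchanged and $\ell_t$ replaced by $1/\ell_t$.
\end{lem}

\begin{proof}
Let $D_{M,T}=\{\max_{t\le T}\ell_t\le M\}$ and $D_M=\bigcap_TD_{M,T}$. For $D\in\cF_t$ and $T\ge t$, we have $\Q(D\cap D_{M,T})\le M\bQ(D\cap D_{M,T})$. Letting $T\to\infty$ gives $\Q(D\cap D_M)\le M\bQ(D\cap D_M)$. By the monotone class theorem, this extends to all $D\in\cF_\infty$. Now take $D\subset S$ with $\bQ(D)=0$ and let $M\to\infty$.
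\end{proof}

\begin{lem}\label{lem:sum}
Under Assumption \ref{asmp:det}, $\sum_t|\log(q_t/\bar q_t)|<\infty$ on $S$, almost surely under both $\Q$ and $\bQ$.
\end{lem}

\begin{proof}
\emph{Step 1: contraction when rents are small.} There are $\eta\in(0,1]$ and $\theta\in[0,1)$ such that
\begin{equation}
|\log(p_t/\bar p_t)|\le\theta|\log(z_t/\bar z_t)|\quad\text{on }\{d_t\le\eta\}. \label{eq:contract}
\end{equation}
For $\psi\ge1$ this is immediate from \eqref{eq:e}. For $\psi<1$, take $\underline p$ as in the proof of Proposition \ref{prop:free} and choose $p'$ strictly between $\max\{\hat p,0\}$ and $\underline p$. Then $\bar p_t\ge p'$, and Lemma \ref{lem:local} gives $\eta$ with $p_t\ge p'$ on $\{d_t\le\eta\}$. So \eqref{eq:contract} holds with $\theta=|e(p')|$.

Define
\begin{equation*}
Y_t=|\log(z_t/\bar z_t)|\ind_{\{d_t\le\eta\}},\qquad \Delta_{t+1}=\log\frac{g_{t+1}y_{t+1}}{G_{H,t+1}\bar p_{t+1}}.
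\end{equation*}
By \eqref{eq:bounds}, $Y_t$ is uniformly bounded. If $d_{t+1}\le\eta$, then \eqref{eq:contract} and Lemma \ref{lem:bound} give $|\log(y_{t+1}/\bar p_{t+1})|\le\theta Y_{t+1}+d_{t+1}/c$. If $d_{t+1}>\eta$, then $c\le y_{t+1}\le1+d_{t+1}$ and $c\le\bar p_{t+1}\le1$ bound the same quantity by $\log(1/c)+d_{t+1}\le Cd_{t+1}$. Together with Lemma \ref{lem:growth} and \eqref{eq:bounds}, this shows that on $\{d_t\le\eta\}$,
\begin{equation}
|\Delta_{t+1}|\le\theta Y_{t+1}+Cd_t\Gamma^C,\qquad e^{|\Delta_{t+1}|}+q_{t+1}+\bar q_{t+1}\le C\Gamma^C. \label{eq:Delta}
\end{equation}

\emph{Step 2: one inequality for both measures.} By \eqref{eq:q} and \eqref{eq:qbar},
\begin{equation}
\log(q_{t+1}/\bar q_{t+1})=\kappa\bigl(\Delta_{t+1}-\log(z_t/\bar z_t)\bigr). \label{eq:ratio}
\end{equation}
Since both densities have conditional mean 1 under $\Pr$, it follows that
\begin{equation*}
(z_t/\bar z_t)^\kappa=\E_t^{\bQ}e^{\kappa\Delta_{t+1}},\qquad (z_t/\bar z_t)^{-\kappa}=\E_t^{\Q}e^{-\kappa\Delta_{t+1}}.
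\end{equation*}
Let $k=|\kappa|$, and let $\E^*$ be the expectation under either measure. Jensen's inequality implies $|\log\E_t^* e^Z|\le\log\E_t^* e^{|Z|}$ for any $Z$. Hence $e^{kY_t}\le\E_t^*e^{k|\Delta_{t+1}|}$. Now use $e^a\le e^b+(a-b)^+e^a$ with $a=k|\Delta_{t+1}|$ and $b=k\theta Y_{t+1}$. By \eqref{eq:Delta} and Assumption \ref{asmp:reg}(ii),
\begin{equation*}
e^{kY_t}\le\E_t^*e^{k\theta Y_{t+1}}+Cd_t
\end{equation*}
on $\{d_t\le\eta\}$. This also holds on $\{d_t>\eta\}$, where $Y_t=0$. The process $W_t=e^{k\theta Y_t}$ is uniformly bounded, and $e^{kY_t}\ge W_t+k(1-\theta)Y_t$. Therefore
\begin{equation}
k(1-\theta)Y_t\le\E_t^*W_{t+1}-W_t+Cd_t. \label{eq:RS}
\end{equation}

\emph{Step 3: summation.} Let $\tau_M=\inf\{t:d_0+\dots+d_t>M\}$, so that $S=\bigcup_{M\in\mathbb N}\{\tau_M=\infty\}$. Multiply \eqref{eq:RS} by the $\cF_t$-measurable indicator of $\{t<\tau_M\}$, sum over $t<T$, and take expectations. The terms in $W$ telescope. Letting $T\to\infty$,
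\begin{equation*}
k(1-\theta)\E^*\sum_{t<\tau_M}Y_t\le C+CM.
\end{equation*}
In the same way, \eqref{eq:Delta} gives
\begin{equation*}
\E^*\sum_{t<\tau_M}\ind_{\{d_t\le\eta\}}\bigl(|\Delta_{t+1}|-\theta Y_{t+1}\bigr)^+\le CM.
\end{equation*}
On $S$ we have $d_t\le\eta$ for all but finitely many $t$. Hence $\sum_t|\log(z_t/\bar z_t)|$ and $\sum_t|\Delta_t|$ are finite almost surely on $S$, and \eqref{eq:ratio} yields the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:ac} and \ref{lem:sum}, for every $D\in\cF_t$ we have $\Q(D\cap S)=0$ if and only if $\bQ(D\cap S)=0$. The two measures are equivalent on $\cF_t$, so the events $\{\Q_t(S)>0\}$ and $\{\bQ_t(S)>0\}$ coincide almost surely. Apply Proposition \ref{prop:eq}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:Markov}}\label{subsec:proofMarkov}

Each $v_t^j$ is a function of $n_t$. Under Assumption \ref{asmp:det}, so is $\bar p_t$, by Proposition \ref{prop:free}. If $\psi<1$, then by \eqref{eq:order} the odd and even iterates converge to vectors $v^-\le v^+$ with $\cT v^\pm=v^\mp$. Alternating them over time in either order gives a rent-free equilibrium, and all rent-free equilibria lie between them. So the rent-free equilibrium is unique exactly when $v^-=v^+$, and in that case $v^j\to\bar p$ uniformly.

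\emph{Case (a).} Under $\bQ$ the chain remains irreducible, so $t^{-1}\log A_t\to\lambda$ almost surely. By \eqref{eq:incl}, $\bQ(S)=1$ if $\lambda>0$ and $\bQ(S)=0$ if $\lambda<0$. If $\lambda=0$, then $\log A_t$ sampled at successive visits to a fixed state is a random walk with integrable mean-zero steps. Such a walk does not tend to $+\infty$ \citep{CF}, so again $\bQ(S)=0$. Apply Theorem \ref{thm:main}.

\emph{Case (b).} In view of (a), we may assume $\psi<1/2$ and $\gamma\neq1$. By Lemma \ref{lem:local} and $v^j\to\bar p$, we have $p_t-\bar p_t\to0$, and hence $z_t/\bar z_t\to1$, uniformly on $\{d_t\le\eta\}$ as $\eta\to0$. Splitting at $\{\Gamma\le K\}$ as in the proof of that lemma shows that
\begin{equation}
\E_t\bigl[|q_{t+1}-\bar q_{t+1}|\Gamma\bigr]\to0\quad\text{uniformly on $\{d_t\le\eta\}$}. \label{eq:close}
\end{equation}
Solving the Poisson equation of the finite chain gives a function $h$ such that $Z_t=\log A_t+h(n_t)$ satisfies $\E_t^{\bQ}[Z_{t+1}-Z_t]=\lambda$. Note that $|Z_{t+1}-Z_t|\le C+\log\Gamma$. By Assumption \ref{asmp:ES}, \eqref{eq:bounds}, and \eqref{eq:close}, there is $b$ such that on $\{Z_t\ge b\}$,
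\begin{equation*}
\left|\E_t^{\Q}[Z_{t+1}-Z_t]-\lambda\right|\le|\lambda|/2,\qquad \E_t^{\Q}e^{2|Z_{t+1}-Z_t|}\le C.
\end{equation*}
Use $e^x\le1+x+x^2e^{|x|}$. For a small $a$ with the sign of $\lambda$ and some $\varepsilon>0$, we get $\E_t^{\Q}e^{-a(Z_{t+1}-Z_t)}\le e^{-\varepsilon}$ on $\{Z_t\ge b\}$.

Fix $t_0$ and let $\tau=\inf\{t\ge t_0:Z_t<b\}$. Then
\begin{equation*}
\exp\bigl(-a(Z_{t\wedge\tau}-Z_{t_0})+\varepsilon(t\wedge\tau-t_0)\bigr),\qquad t\ge t_0,
\end{equation*}
is a nonnegative $\Q$-supermartingale, so almost all its paths are bounded. On $\{\tau=\infty\}$ this forces $\liminf_taZ_t/t\ge\varepsilon$.

If $\lambda<0$, this contradicts $Z_t\ge b$. So $\tau<\infty$ almost surely for every $t_0$, and $\Q(S)=0$ by \eqref{eq:incl}.

If $\lambda>0$, then $S$ occurs almost surely on $\{\tau=\infty\}$. Optional stopping gives $\Q_{t_0}(\tau<\infty)\le e^{-a(Z_{t_0}-b)}<1$ on $\{Z_{t_0}>b\}$. Let $D\in\cF_t$ be non-null. Since $Z_s\to\infty$ under $\bQ$, the event $D\cap\{Z_{t_0}>b\}\in\cF_{t_0}$ is non-null for some $t_0\ge t$. Hence $\Q(D\cap S)>0$, which shows $\Q_t(S)>0$. In both cases Proposition \ref{prop:eq} completes the proof. \qed

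\subsection{Proof of Proposition \ref{prop:iid}}

\emph{Part (i).} Here $\lambda$ has the sign of the expectation in \eqref{eq:iid}. By Proposition \ref{prop:Markov}(a), we may assume $\psi<1/2$ and $\gamma\neq1$. The iterates $v^j$ are constants, generated by the map $T(p)=\Phi(\bar\mu p)$. Suppose $T$ interchanges two points $p<p'$. By \eqref{eq:Phi},
\begin{equation*}
\xi(1-p)=p^\psi(p')^{1-\psi},\qquad \xi(1-p')=(p')^\psi p^{1-\psi}.
\end{equation*}
Subtracting and writing $p'/p=e^{2x}$ with $x>0$ gives
\begin{equation*}
\xi=\frac{\sinh((1-2\psi)x)}{\sinh x}<1-2\psi.
\end{equation*}
So when $\xi\ge1-2\psi$, the map $T$ has no two-cycle, $v^j\to p^*$, and the rent-free equilibrium is unique. If $\xi>1-2\psi$, then $p^*>\hat p$, Assumption \ref{asmp:det} holds, and Proposition \ref{prop:Markov}(a) applies. If $\xi=1-2\psi$ and $\lambda\neq0$, Proposition \ref{prop:Markov}(b) applies.

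It remains to show $\Q(S)=0$ when $\xi=1-2\psi$ and $\lambda=0$. Now $p^*=\hat p$, so $T'(p^*)=-1$. The increasing map $T\circ T$ has $p^*$ as its only fixed point, exceeds the identity near 0, and is below it near 1. It therefore moves points toward $p^*$. Let $\phi$ be the map $T^{-1}$ written in the coordinate $\nu=p^{-\kappa}$, with fixed point $\nu^*$. Then $\phi'(\nu^*)=-1$, and $\phi\circ\phi$ moves points away from $\nu^*$. Consequently, on a small compact interval $J$ centered at $\nu^*$, the function $\Psi(\nu)=(\nu-\phi(\nu))^2$ satisfies $\Psi\circ\phi\ge\Psi$. Since $\Psi''(\nu^*)=8$, we may also assume $\Psi''\ge2$ on $J$.

By Lemma \ref{lem:local}, choose $\eta\in(0,1]$ so that $p_t^{-\kappa}$ and $\phi(p_t^{-\kappa})$ lie in $J$ on $\{d_t\le\eta\}$. Put $\nu_t=p_t^{-\kappa}$ on that event and $\nu_t=\nu^*$ off it. Let $U_{t+1}=(G_{H,t+1}/(g_{t+1}y_{t+1}))^\kappa$. On $\{d_t\le\eta\}$ we have $\phi(\nu_t)=(\bar\mu/z_t)^\kappa$, so
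\begin{equation*}
\bar q_{t+1}/q_{t+1}=U_{t+1}/\phi(\nu_t),\qquad \E_t^{\Q}U_{t+1}=\phi(\nu_t).
\end{equation*}
On the same event $|U_{t+1}-\nu_{t+1}|\le Cd_t\Gamma^C$. This follows from Lemmas \ref{lem:growth} and \ref{lem:bound} if $d_{t+1}\le\eta$, and from \eqref{eq:bounds} and $d_t\Gamma^L>\eta$ otherwise.

Let $\zeta_{t+1}=(\bar q_{t+1}/q_{t+1}-1)\ind_{\{d_t\le\eta\}}$, a martingale difference under $\Q$. Expanding $\Psi$ at $\phi(\nu_t)$ and using $\Psi\circ\phi\ge\Psi$ gives
\begin{equation*}
c\,\E_t^{\Q}\zeta_{t+1}^2\le\E_t^{\Q}\Psi(\nu_{t+1})-\Psi(\nu_t)+Cd_t
\end{equation*}
on $\{d_t\le\eta\}$. Off that event the inequality is trivial, since $\Psi(\nu^*)=0$. As in Step 3 of Lemma \ref{lem:sum}, we obtain $\E^{\Q}\sum_{t<\tau_M}\zeta_{t+1}^2<\infty$ for every $M$. The stopped martingale $\sum_{t<T\wedge\tau_M}\zeta_{t+1}$ is thus bounded in $L^2$. Hence $\sum_t\zeta_t$ and $\sum_t\zeta_t^2$ converge $\Q$-almost surely on $S$, and so does $\sum_t\log(\bar q_t/q_t)$. Since $\lambda=0$ implies $\bQ(S)=0$, Lemma \ref{lem:ac} gives $\Q(S)=0$.

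\emph{Part (ii).} Take $F(H,X)=H+H^\alpha X^{1-\alpha}$ with $\alpha\in(0,1)$. Then
\begin{equation*}
\delta(A)=\frac{1-\alpha}{\alpha+A^{1-\alpha}}\le\frac{1-\alpha}{\alpha},\qquad |\log(g_t/G_{Ht})|\le(1-\alpha)|\log(G_{Ht}/G_X)|,
\end{equation*}
and Assumptions \ref{asmp:F}, \ref{asmp:reg}, and \ref{asmp:ES} hold. Since $\xi<1-2\psi$, we have $p^*<\hat p$. So $T^{-1}(p)=\Phi^{-1}(p)/\bar\mu$ has slope $1/e(p^*)\in(-1,0)$ at $p^*$. It therefore maps some compact interval $I\subset(0,1)$ centered at $p^*$ into the interior of $I$.

For real $s$, let $\bar\mu_s$ be the certainty equivalent of $G_H^{1+s}$. Set $p_0=p^*$ and
\begin{equation*}
p_{t+1}=\Phi^{-1}(p_t)\frac{G_{H,t+1}^{1+s}}{g_{t+1}\bar\mu_s}-d_{t+1}.
\end{equation*}
As $(s,\alpha)\to(0,1)$, the right-hand side tends to $T^{-1}(p_t)$. The convergence is uniform over $p_t\in I$, over histories, and over $\log G_X$ in the convex hull of the support of $\log G_H$. We may thus fix $\alpha<1$ and $s_0>0$ such that $p_t\in I$ for all $t$ when $s=\pm s_0$.

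By construction $z_t=\Phi^{-1}(p_t)$, so both processes are equilibria. By \eqref{eq:q}, $q_{t+1}$ is proportional to $G_{H,t+1}^{(1+s)\kappa}$. Under $\Q$, the process $\log A_t$ is therefore a random walk with mean step $\Lambda((1+s)\kappa)-\log G_X$, where
\begin{equation*}
\Lambda(x)=\E[G_H^x\log G_H]/\E[G_H^x].
\end{equation*}
The function $\Lambda$ is strictly increasing because $G_H$ is not constant. Let $\log G_X$ lie strictly between $\Lambda((1-s_0)\kappa)$ and $\Lambda((1+s_0)\kappa)$. The mean step is then positive in one equilibrium and negative in the other, so \eqref{eq:incl} gives $\Q(S)=1$ in the first and $\Q(S)=0$ in the second. Proposition \ref{prop:eq} yields the claim. Finally, this interval contains $\Lambda(\kappa)$, the value of $\log G_X$ at which the expectation in \eqref{eq:iid} changes sign. \qed

\begin{thebibliography}{99}

\bibitem[Azariadis and Guesnerie(1986)]{AG}
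Azariadis, C. and R. Guesnerie (1986). Sunspots and cycles. \emph{Review of Economic Studies} 53, 725--737.

\bibitem[Bosi et~al.(2026)]{BLP}
Bosi, S., C. Le Van, and N.-S. Pham (2026). To bubble or not to bubble: Asset price dynamics and optimality in OLG economies. arXiv:2508.03230, version of September 2026.

\bibitem[Chung and Fuchs(1951)]{CF}
Chung, K. L. and W. H. J. Fuchs (1951). On the distribution of values of sums of random variables. \emph{Memoirs of the American Mathematical Society} 6.

\bibitem[Durrett(2019)]{Durrett}
Durrett, R. (2019). \emph{Probability: Theory and Examples}. 5th ed. Cambridge University Press.

\bibitem[Epstein and Zin(1989)]{EZ}
Epstein, L. G. and S. E. Zin (1989). Substitution, risk aversion, and the temporal behavior of consumption and asset returns: A theoretical framework. \emph{Econometrica} 57, 937--969.

\bibitem[Geman et~al.(1995)]{GER}
Geman, H., N. El Karoui, and J.-C. Rochet (1995). Changes of num\'eraire, changes of probability measure and option pricing. \emph{Journal of Applied Probability} 32, 443--458.

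\bibitem[Grandmont(1985)]{Grandmont}
Grandmont, J.-M. (1985). On endogenous competitive business cycles. \emph{Econometrica} 53, 995--1045.

\bibitem[Hansen and Scheinkman(2009)]{HS}
Hansen, L. P. and J. A. Scheinkman (2009). Long-term risk: An operator approach. \emph{Econometrica} 77, 177--234.

\bibitem[Hirano et~al.(2025)]{HKT}
Hirano, T., K. Kishi, and A. A. Toda (2025). General-purpose technologies and stock market bubbles. arXiv:2501.08215. Revised version of ``Bursting bubbles in a macroeconomic model''.

\bibitem[Hirano and Toda(2025a)]{HTnec}
Hirano, T. and A. A. Toda (2025a). Bubble necessity theorem. \emph{Journal of Political Economy} 133, 111--145.

\bibitem[Hirano and Toda(2025b)]{HTland}
Hirano, T. and A. A. Toda (2025b). Unbalanced growth and land overvaluation. \emph{Proceedings of the National Academy of Sciences} 122. Numbering follows arXiv:2307.00349.

\bibitem[Kakutani(1948)]{Kakutani}
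Kakutani, S. (1948). On equivalence of infinite product measures. \emph{Annals of Mathematics} 49, 214--224.

\bibitem[Kocherlakota(2023)]{Koch}
Kocherlakota, N. R. (2023). Infinite debt rollover in stochastic economies. \emph{Econometrica} 91, 1629--1658.

\bibitem[Montrucchio(2004)]{M}
Montrucchio, L. (2004). Cass transversality condition and sequential asset bubbles. \emph{Economic Theory} 24, 645--663.

\bibitem[Montrucchio and Privileggi(2001)]{MP}
Montrucchio, L. and F. Privileggi (2001). On fragility of bubbles in equilibrium asset pricing models of Lucas-type. \emph{Journal of Economic Theory} 101, 158--188.

\bibitem[Robbins and Siegmund(1971)]{RS}
Robbins, H. and D. Siegmund (1971). A convergence theorem for non negative almost supermartingales and some applications. In \emph{Optimizing Methods in Statistics}, ed.\ J. S. Rustagi, 233--257. Academic Press.

\end{thebibliography}

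\end{document}
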